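\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{\Large\bf Inverse $K$-Chevalley formulas for semi-infinite\\[2mm]
flag manifolds of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\be}{\mathbf{e}}
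\newcommand{\bc}{\mathbf{c}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vpi}{\varpi}
\newcommand{\lng}{w_{\circ}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ed}{\mathrm{end}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\QBG}{\mathrm{QBG}}
\newcommand{\sell}{\ell^{\frac{\infty}{2}}}
\newcommand{\hr}{\widehat{r}}
\newcommand{\bQG}{\mathbf{Q}_{G}}
\newcommand{\bQGr}{\mathbf{Q}_{G}^{\mathrm{rat}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\bra}[1]{[\![#1]\!]}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\maketitle

\begin{abstract}
For a simply-connected simple group of any type and for any weight $\lambda$, we expand
the product of the equivariant scalar $\be^{\lambda}$ with a semi-infinite Schubert
class as an explicit finite sum of Schubert classes twisted by line bundles. The sum
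runs over saturated chains in the semi-infinite Bruhat order. This establishes the
expected finiteness of the inverse Chevalley formula in all types, and it proves the
conjecture of Lenart, Naito, Orr, and Sagaki in type $E_8$. By symmetrizing, we obtain
explicit defining relations for the equivariant quantum $K$-ring of $G/B$ in all types.
The proof uses wall-crossing in an arrangement of hyperplanes at small positive level.
\end{abstract}

\section{Introduction.}

Let $G$ be a simply-connected simple algebraic group over $\BC$, with maximal torus $H$,
Borel subgroup $B$, weight lattice $P$, Weyl group $W$, and affine Weyl group
$W_\af=W\ltimes Q^\vee$. The semi-infinite flag manifold $\bQGr$ contains a Schubert
variety $\bQG(x)$ for each $x\in W_\af$; one writes $\bQG=\bQG(e)$. Its equivariant
$K$-group $K_{H\times\BC^*}(\bQGr)$, which originates in \cite{KNS}, is a module over
$\BZ[q^{\pm1}][P]$ and admits twists by line bundles $\CO(\mu)$, $\mu\in P$.

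The Chevalley formula \cite{KNS,NOS,LNS} expresses a twisted Schubert class through
untwisted ones. It is known in all types, and is in general an infinite sum. An
\emph{inverse Chevalley formula} goes in the other direction:
\begin{equation}\label{E:inv}
\be^{\lambda}\cdot[\CO_{\bQG(x)}]
=\sum_{y\in W_\af,\ \mu\in P}d^{\lambda,\mu}_{x,y}\,[\CO_{\bQG(y)}(\mu)].
\end{equation}
It was expected in \cite{KNOS} that, for every $G$, this is a finite sum with
coefficients in $\BZ[q^{\pm1}]$. In this paper we confirm this by computing \eqref{E:inv}
for all $G$, $\lambda$, and $x$.

\subsection{Earlier inverse Chevalley formulas.}
For simply-laced $G$, Orr \cite{Orr} proved finiteness by means of a limit from the
double affine Hecke algebra (DAHA). Kouno, Naito, Orr, and Sagaki \cite{KNOS} evaluated
this limit for minuscule $\lambda$, in terms of decorated walks in the quantum Bruhat
graph. Lenart, Naito, Orr, and Sagaki \cite{LNOS} extended the formula to all weights in
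types $A$, $D$, $E_6$, $E_7$, where the minuscule weights generate $P$, and conjectured
that it holds in type $E_8$ as well. In type $C$, Kouno, Naito, and Orr \cite{KNO} found
formulas for the weights in $W\vpi_1$, which imply finiteness in that type. In types
$B_n$ ($n\ge3$), $F_4$, and $G_2$, we know of no earlier general formula or proof of
finiteness.

\subsection{Quantum $K$-theory of $G/B$.}
Kato's isomorphism \cite{Kat1} turns identities on $\bQG$ into identities in the quantum
$K$-ring $QK_H(G/B)$. Inverse Chevalley formulas were used in this way to present
$QK_H(G/B)$ by generators and relations in type $A$ \cite{MNS} and type $C$ \cite{KN}.
Recently Brahma, Huang, Ikeda, Kouno, and Yamaguchi \cite{BHIKY} found, in any type, one
explicit relation for each minuscule fundamental weight.

\subsection{Our results.}\label{SS:results}
Let $\Delta^+$ be the set of positive roots, $\delta$ the null root, $\lng$ the longest
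element of $W$, and $\alpha_0^\vee,\dots,\alpha_n^\vee$ the simple affine coroots. For
$x\in W_\af$ and $\mu=\bar\mu+m\delta\in P\oplus\BZ\delta$, we abbreviate
\begin{equation}\label{E:class}
[x,\mu]:=q^{m}\,[\CO_{\bQG(x)}(-\lng\bar\mu)].
\end{equation}
We write $x\xrightarrow{\beta}y$ if $y=s_\beta x$ covers $x$ in the semi-infinite Bruhat
order, where $\beta$ is a positive real affine root. This can only happen for $\beta$ in
the finite set
\[
\Sigma:=\Delta^+\sqcup(\delta-\Delta^+).
\]

\subsubsection{The formula.}
For $\lambda\in P$, let $\CH_\lambda$ be the finite set of pairs
$(\beta,k)\in\Sigma\times\BZ$ such that
\[
0<k\le\pair{\lambda}{\beta^\vee}\qquad\text{or}\qquad\pair{\lambda}{\beta^\vee}<k\le0.
\]
Writing $\beta^\vee=\sum_i c_i\alpha_i^\vee$, we order $\CH_\lambda$ totally by comparing
the vectors
\begin{equation}\label{E:lex}
\frac{1}{\pair{\lambda}{\beta^\vee}}\,(k,-c_0,-c_1,\dots,-c_n)
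\end{equation}
lexicographically. Let $\CC(\lambda,x)$ be the set of increasing sequences
$\bc=\bigl((\beta_1,k_1)<\dots<(\beta_s,k_s)\bigr)$ in $\CH_\lambda$, with $s\ge0$, for
which there is a chain
\[
x=x_0\xrightarrow{\beta_1}x_1\xrightarrow{\beta_2}\cdots\xrightarrow{\beta_s}x_s.
\]
Put $\sigma_0=0$, $\sigma_{s+1}=1$, and $\sigma_j=k_j/\pair{\lambda}{\beta_j^\vee}$ for
$1\le j\le s$, and define
\[
\ed(\bc)=x_s,\qquad
\wt(\bc)=\sum_{j=0}^{s}(\sigma_{j+1}-\sigma_j)\,x_j^{-1}\lambda,\qquad
(-1)^{\bc}=(-1)^{\#\{j\,\mid\,\pair{\lambda}{\beta_j^\vee}>0\}}.
\]
Here $W_\af$ acts at level zero, and $\wt(\bc)$ turns out to lie in $P\oplus\BZ\delta$.

\begin{ithm}[= Theorem~\ref{T:lex}]\label{ithm1}
Let $G$ be of arbitrary type. For all $\lambda\in P$ and $x\in W_\af$,
\begin{equation}\label{E:ithm1}
\be^\lambda\cdot[\CO_{\bQG(x)}]
=\sum_{\bc\in\CC(\lambda,x)}(-1)^{\bc}\,[\ed(\bc),\wt(\bc)].
\end{equation}
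In particular, \eqref{E:inv} is a finite sum with coefficients in $\BZ[q^{\pm1}]$.
\end{ithm}

We do not claim that \eqref{E:ithm1} is cancellation-free. It is a special case of
Theorem~\ref{T:main}, which gives one formula for each gallery in a certain hyperplane
arrangement.

\subsubsection{Consequences.}
For simply-laced $G$, galleries of level close to $1$ produce exactly the decorated
quantum walks of \cite{KNOS,LNOS}.

\begin{ithm}[= Theorem~\ref{T:ADE}]
The inverse Chevalley formula of \cite[Theorem~1.1]{LNOS} holds for every simply-laced
$G$, including type $E_8$.
\end{ithm}

Summing \eqref{E:ithm1} for $x=e$ over the weights of the fundamental character $\chi_i$
gives an explicit polynomial $\CT_{\chi_i}$ in the Novikov variables $Q_j$ and in
variables $z^\mu$, $\mu\in P$; see \eqref{E:T}. Let $\chi_i^*$ be the dual character.

\begin{ithm}[= Theorem~\ref{T:pres}]
For $G$ of arbitrary type,
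\[
QK_H(G/B)\cong
\BZ[P][z^\mu\mid\mu\in P]\bra{Q_1,\dots,Q_n}\big/
(\CT_{\chi_i}-\chi_i^*\mid 1\le i\le n).
\]
\end{ithm}

\subsection{Method.}
We use neither a DAHA limit nor minuscule weights. We first build an action of
$\BZ[q^{\pm1}][P]$ on a free abelian group by wall-crossing, and show that it satisfies
the nil-DAHA relations with the Demazure operators. We then compare it with the
geometric action, starting from the known class of a Schubert divisor.

Several ideas come from earlier work. Attaching operators to the walls of an alcove path,
and ordering walls lexicographically, is due to Lenart and Postnikov \cite{LP}. The shape
of \eqref{E:ithm1} is modeled on the Kac--Moody Chevalley formula of Lenart and Shimozono
\cite{LS}, with the roles of scalars and line bundles exchanged. The Yang--Baxter
equation for Bruhat operators goes back to \cite{Dy,BFP}. Yang--Baxter moves and
additivity in $\lambda$ also underlie \cite{LNOS}, and Demazure operators are used in
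\cite{NOS} to propagate an identity from one Schubert class to the others. The new point
is to give the Bruhat edges and the quantum edges separate walls, attached to the affine
roots $\gamma$ and $\delta-\gamma$. In this form the construction does not require an
identification of roots with coroots.

\section{Basic notation.}

\subsection{Root systems.}
Let $I=\{1,\dots,n\}$ index the simple roots $\alpha_i$ and fundamental weights $\vpi_i$
of $G$. Let $\Delta$ be the root system, $\theta$ the highest root, and $\rho$ the
half-sum of the positive roots. For $\gamma\in\Delta$, let $\sgn(\gamma)=\pm1$ be its
sign and $|\gamma|=\sgn(\gamma)\gamma$. Put $r_\gamma=(\theta,\theta)/(\gamma,\gamma)$,
and let $r\in\{1,2,3\}$ be the largest of these integers.

We follow \cite{Kac} for the untwisted affine root system. Thus $I_\af=I\sqcup\{0\}$,
$\alpha_0=\delta-\theta$, the $\Lambda_i$ ($i\in I_\af$) are the fundamental weights, and
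$c$ is the canonical central element. The set of real roots is
$\Delta_\af=\Delta+\BZ\delta$, with positive part $\Delta_\af^+$, and
\[
(\gamma+m\delta)^\vee=\gamma^\vee+mr_\gamma c,\qquad
s_{\gamma+m\delta}=s_\gamma t_{m\gamma^\vee}.
\]
The group $W_\af$ acts on $P^0=P\oplus\BZ\delta$, with
$t_\xi\mu=\mu-\pair{\mu}{\xi}\delta$. We identify $R=\BZ[q^{\pm1}][P]$ with $\BZ[P^0]$
by $q=\be^\delta$, and set
\[
\partial_if=\frac{f-s_i(f)}{1-\be^{\alpha_i}}\in R\qquad(f\in R,\ i\in I_\af).
\]
For $\beta\in\Delta_\af$ and $k\in\BZ$, let
$\hr_{\beta,k}(\nu)=s_\beta\nu+k\beta$. This affine reflection of
$\Fh^*_{\af,\BR}$ preserves $P^0$ and fixes every $\nu$ with
$\pair{\nu}{\beta^\vee}=k$.

\subsection{Semi-infinite Bruhat graph.}
The quantum Bruhat graph $\QBG(W)$ \cite{BFP} has an edge $w\to ws_\alpha$, for $w\in W$
and $\alpha\in\Delta^+$, when $\ell(ws_\alpha)-\ell(w)$ equals $1$ (a Bruhat edge) or
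$1-2\pair{\rho}{\alpha^\vee}$ (a quantum edge).

The semi-infinite length is $\sell(wt_\xi)=\ell(w)+2\pair{\rho}{\xi}$. For
$\beta\in\Delta_\af^+$, the notation $x\xrightarrow{\beta}y$ means that $y=s_\beta x$
and $\sell(y)=\sell(x)+1$. We write $\beta\succ0$ if $\beta\in\Delta^++\BZ\delta$. The
next lemma is well known (cf.\ \cite{INS}); we include the short proof.

\begin{lem}\label{L:basic}
Let $x=wt_\xi\in W_\af$ and $\beta\in\Delta_\af^+$.
\begin{enumerate}
\item[\rm(1)] The difference $\sell(s_\beta x)-\sell(x)$ is positive if
$x^{-1}\beta\succ0$, and negative otherwise. It is $\pm1$ if $\beta$ is simple.
\item[\rm(2)] If $x\xrightarrow{\beta}s_\beta x$, then $\beta\in\Sigma$. For
$\gamma\in\Delta^+$, there is an edge with label $\gamma$ (resp.\ $\delta-\gamma$)
starting at $x$ if and only if $w\to s_\gamma w$ is a Bruhat (resp.\ quantum) edge. It
ends at $s_\gamma wt_\xi$ (resp.\ $s_\gamma wt_{\xi+|w^{-1}\gamma|^\vee}$).
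\item[\rm(3)] The element $x$ can be obtained from a translation by successive left
multiplications by simple reflections, each of which lowers $\sell$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\beta=\gamma+m\delta$ and $\alpha=w^{-1}\gamma$. Then
$s_\beta x=ws_\alpha t_{\xi+m\alpha^\vee}$, so
\[
\sell(s_\beta x)-\sell(x)=\ell(ws_\alpha)-\ell(w)+2m\pair{\rho}{\alpha^\vee}.
\]
By \cite[Lemma~4.3]{BFP}, we have
$|\ell(ws_\alpha)-\ell(w)|\le\ell(s_\alpha)\le2|\pair{\rho}{\alpha^\vee}|-1$. Hence the
difference has the sign of $\alpha$, both for $m=0$ (where $\gamma\in\Delta^+$) and for
$m\ge1$. It equals $1$ exactly when $\alpha\in\Delta^+$ and either $m=0$ and
$w\to ws_\alpha$ is a Bruhat edge, or $m=1$ and $w\to ws_\alpha$ is a quantum edge. In
the latter case $\gamma=w\alpha$ is negative. This proves (2) and the first claim of (1).
The second claim holds because $\sell(x)=\ell(t_{-\zeta})-\ell(xt_{-\zeta})$ for all
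sufficiently dominant $\zeta\in Q^\vee$.

For (3), choose $N\ge0$ such that the coefficient of $\delta$ in $x^{-1}\beta$ is at least
$-N$ for all $\beta\in\Delta^+_\af$. Take $\zeta\in Q^\vee$ with
$\pair{\alpha_i}{\zeta}>N$ for all $i\in I$, and put $u=t_\zeta x^{-1}$. If
$\beta\in\Delta_\af^+$ and $u\beta$ is negative, then $x^{-1}\beta\succ0$. Let
$u=s_{i_p}\cdots s_{i_1}$ be reduced, and apply this to
$\beta=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. By (1), $\sell$ increases at every step
of $x,\ s_{i_1}x,\ \dots,\ ux=t_\zeta$.
\end{proof}

\subsection{Walls and galleries.}
Let $\mathcal E=\Fh^*_{\af,\BR}/\BR\delta=\Fh_\BR^*\oplus\BR\Lambda_0$. The group $W_\af$
acts linearly on $\mathcal E$, and $P^0$ acts by translations, with $\delta$ acting
trivially. Both actions preserve the convex open set
\[
U=\{\nu\in\mathcal E\mid 0<\pair{\nu}{c}<1/r\}.
\]
For $\beta\in\Delta_\af^+$ and $k\in\BZ$, let
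$H_{\beta,k}=\{\nu\in\mathcal E\mid\pair{\nu}{\beta^\vee}=k\}$. The $H_{\beta,k}$ with
$\beta\in\Sigma$ are called \emph{walls}. They form a locally finite arrangement, stable
under $P^0$, which cuts $U$ into \emph{chambers}. For $\gamma\in\Delta^+$ and $\nu\in U$,
\begin{equation}\label{E:sum}
0<\pair{\nu}{\gamma^\vee}+\pair{\nu}{(\delta-\gamma)^\vee}=r_\gamma\pair{\nu}{c}<1.
\end{equation}
It follows that $A=\{\nu\in U\mid\pair{\nu}{\alpha_i^\vee}>0\text{ for all }i\in I_\af\}$
is a chamber, on which $0<\pair{\nu}{\beta^\vee}<1$ for all $\beta\in\Sigma$.

A \emph{gallery} is a finite sequence of successively adjacent chambers. We record it as
$\Gamma=(\beta_t,k_t,\epsilon_t)_{1\le t\le m}$, where $H_{\beta_t,k_t}$ is the $t$-th
wall crossed, and $\epsilon_t=1$ or $-1$ according as $\beta_t^\vee$ increases or
decreases at the crossing.

\section{Inverse Chevalley formula via wall-crossing.}

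\subsection{$K$-groups.}
Our conventions for Schubert varieties and line bundles are those of \cite{KNS,KNOS}. Let
$K\subset K_{H\times\BC^*}(\bQGr)$ be the $R$-span of the classes $[x,\mu]$ of
\eqref{E:class}. The following known facts hold in all types. They are all the geometry
needed for Theorem~\ref{ithm1}.

\begin{enumerate}
\item[(K1)] The classes $[x,0]$, $x\in W_\af$, are linearly independent over $R$
\cite[\S5]{KNS}.

\item[(K2)] For $\nu\in P^0$ and $\xi\in Q^\vee$, there are $R$-linear automorphisms
$L^\nu$ and $\tau_\xi$ of $K$ with
\[
L^\nu[x,\mu]=[x,\mu+\nu],\qquad \tau_\xi[x,\mu]=[xt_\xi,t_\xi^{-1}\mu].
\]
This is the $q$-Heisenberg action; see \cite[\S2]{Orr}.

\item[(K3)] For $i\in I_\af$, there is an additive operator $D_i$ on $K$ such that
$D_i(fu)=s_i(f)D_i(u)+\partial_i(f)u$ for $f\in R$, $u\in K$, and
\begin{equation}\label{E:D}
D_i[x,\mu]=\begin{cases}[s_ix,\mu]&\text{if }\sell(s_ix)<\sell(x),\\
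[x,\mu]&\text{otherwise.}\end{cases}
\end{equation}
This is the nil-DAHA action; see \cite[Proposition~6.4]{KNS} and \cite[\S2]{Orr}.

\item[(K4)] For $j\in I$, we have $[e,-\vpi_j]=\be^{-\vpi_j}([e,0]-[s_j,0])$. This
formula for the Schubert divisor is the case $\lambda=-\lng\vpi_j$, $x=e$ of
\cite[Theorem~1]{NOS}, in which only the straight-line path contributes; see also
\cite{Kat1}.
\end{enumerate}

Applying (K2) to (K4), we obtain two equivalent identities for each $\xi\in Q^\vee$:
\begin{align}
[t_\xi,-\vpi_j]&=\be^{-t_\xi\vpi_j}([t_\xi,0]-[s_jt_\xi,0]),\label{E:div1}\\
\be^{\vpi_j}[t_\xi,0]&=[t_\xi,t_\xi^{-1}\vpi_j]-[s_jt_\xi,t_\xi^{-1}\vpi_j].
\label{E:div2}
\end{align}

For $m\in\BZ$, let $F^m\subset K$ be the $R$-span of the $[x,\mu]$ with $\sell(x)\ge m$
and $\mu\in P^0$. Each $F^m$ is stable under every $L^\nu$, and
$D_iF^m\subset F^{m-1}$ by (K3).

\begin{lem}\label{L:filt}
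We have $[x,\mu]\equiv\be^{x\mu}[x,0]$ modulo $F^{\sell(x)+1}$ for all $x\in W_\af$ and
$\mu\in P^0$. Moreover, $\bigcap_mF^m=0$.
\end{lem}

\begin{proof}
Let $F_0^m\subset F^m$ be the $R$-span of the $[x,0]$ with $\sell(x)\ge m$; again
$D_iF_0^m\subset F_0^{m-1}$. We claim that, for dominant $\nu\in P$,
\begin{equation}\label{E:tri}
[x,-\nu]\in\be^{-x\nu}[x,0]+F_0^{\sell(x)+1}.
\end{equation}
Let $\nu=\vpi_j$. For translations $x$, the claim is \eqref{E:div1}. If it holds for $x$
and $\sell(s_ix)<\sell(x)$, then applying $D_i$ proves it for $s_ix$. By
Lemma~\ref{L:basic}(3) it holds for all $x$. Composing the operators $L^{-\vpi_j}$ gives
it for all dominant $\nu$.

The weights $\mu$ for which the first assertion holds (with $x$ fixed) form a subgroup of
$P^0$. It contains $\delta$ and all $-\vpi_j$, so it is $P^0$.

By \eqref{E:tri}, if $u\in F^m$, then $L^{-\nu}u\in F_0^m$ for all sufficiently dominant
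$\nu$. Suppose that $0\ne u\in\bigcap_mF^m$. After applying some $L^{-\nu}$, we may assume
that $u\in F_0^m\setminus F_0^{m+1}$ for some $m$. By \eqref{E:tri} and (K1),
$L^{-\nu}u\notin F_0^{m+1}$ for every dominant $\nu$. This contradicts $u\in F^{m+1}$.
\end{proof}

\subsection{Wall-crossing operators.}
Let $\BV$ be the free abelian group with basis $\{(x,\mu)\mid x\in W_\af,\ \mu\in P^0\}$,
and define $\Phi:\BV\to K$ by $\Phi(x,\mu)=[x,\mu]$. We define $L^\nu$ and $D_i$ on
$\BV$ by the formulas in (K2) and \eqref{E:D}, so that they commute with $\Phi$. For
$\lambda\in P^0$ and $\beta\in\Delta_\af^+$, put
\[
X^\lambda(x,\mu)=(x,\mu+x^{-1}\lambda),\qquad
B_\beta(x,\mu)=\begin{cases}(s_\beta x,\mu)&\text{if }x\xrightarrow{\beta}s_\beta x,\\
0&\text{otherwise,}\end{cases}
\]
and $C_{\beta,k}=X^{-k\beta}B_\beta$ for $k\in\BZ$. These operators commute with every
$L^\nu$. By Lemma~\ref{L:basic}(2), $B_\beta=0$ unless $\beta\in\Sigma$. From
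$B_\beta X^\lambda=X^{s_\beta\lambda}B_\beta$ and $B_\beta^2=0$ we get
\begin{equation}\label{E:C}
C_{\beta,k}^2=0,\qquad
C_{\beta,k}X^\lambda=X^\lambda C_{\beta,k+\pair{\lambda}{\beta^\vee}},\qquad
X^\lambda C_{\beta,k}=B_\beta X^{\hr_{\beta,k}(\lambda)}.
\end{equation}
To a gallery $\Gamma=(\beta_t,k_t,\epsilon_t)_{1\le t\le m}$ we attach the operator
\[
T_\Gamma=(1-\epsilon_mC_{\beta_m,k_m})\cdots(1-\epsilon_1C_{\beta_1,k_1}).
\]

\begin{prop}\label{P:YB}
The operator $T_\Gamma$ depends only on the first and last chambers of $\Gamma$.
\end{prop}

\begin{proof}
See Appendix~\ref{A:YB}.
\end{proof}

For points $b,b'\in U$ lying on no wall, let $T(b',b)$ be the operator of any gallery
from the chamber of $b$ to that of $b'$. Then $T(b'',b')T(b',b)=T(b'',b)$, and
\eqref{E:C} gives
\begin{equation}\label{E:transl}
X^\lambda\,T(b'+\lambda,b+\lambda)=T(b',b)\,X^\lambda.
\end{equation}

Fix a point $a\in A$ that lies on no $H_{\beta,k}$ with $\beta\in\Delta^+_\af$. We take it
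so close to the origin that $|\pair{s_ia}{\beta^\vee}|<1$ for all $i\in I_\af$ and
$\beta\in\Sigma$. Since $s_i$ permutes $\Delta^+_\af\setminus\{\alpha_i\}$, the only wall
separating $a$ from $s_ia$ is $H_{\alpha_i,0}$. Thus
\begin{equation}\label{E:si}
T(s_ia,a)=1+B_{\alpha_i},\qquad T(a,s_ia)=1-B_{\alpha_i}.
\end{equation}

\begin{dfn}
For $\lambda\in P^0$, let $E^\lambda=X^\lambda\,T(a+\lambda,a)$.
\end{dfn}

By \eqref{E:transl},
\[
E^\mu E^\lambda=X^{\mu+\lambda}\,T(a+\lambda+\mu,a+\lambda)\,T(a+\lambda,a)
=E^{\lambda+\mu}.
\]
So $\be^\lambda\mapsto E^\lambda$ extends to a ring homomorphism
$E:R\to\mathrm{End}(\BV)$. Note that $E^\delta=L^\delta$.

\subsection{The nil-DAHA relation.}

\begin{prop}\label{P:Bern}
For all $i\in I_\af$ and $f\in R$, we have $D_iE(f)=E(s_if)D_i+E(\partial_if)$.
\end{prop}

\begin{proof}
Write $s=s_i$, $\alpha=\alpha_i$, $D=D_i$, and $B=B_{\alpha}$. Since
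$\partial_i(fg)=\partial_i(f)g+s(f)\partial_i(g)$, the weights $\lambda$ for which the
relation holds with $f=\be^\lambda$ form a subgroup of $P^0$. Some weight has pairing $1$
with $\alpha^\vee$; for $i=0$, this is because $\theta^\vee$ is $W$-conjugate to a simple
coroot. So it suffices to treat $\pair{\lambda}{\alpha^\vee}\in\{0,1\}$.

\emph{Step 1: block matrices.} Call $x$ an ascent if $\sell(sx)>\sell(x)$, and a descent
otherwise. Let $\BV_+$ be the span of the $(x,\mu)$ with $x$ an ascent. Identify $\BV$
with $\BV_+\oplus\BV_+$ by sending $(x,\mu)$ to the first copy and $(sx,\mu)$ to the
corresponding element of the second copy, for each ascent $x$. Then
\[
B=\mat0010,\qquad D=\mat1100.
\]
Call a pair of operators $(M,M')$ \emph{matched} if it has the form
\begin{equation}\label{E:matched}
M=\mat{m_1}{m}{0}{m_2},\qquad M'=\mat{m_2}{m'}{0}{m_1}.
\end{equation}
Matched pairs are closed under componentwise sums and products, and
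$(X^\lambda,X^{s\lambda})$ is matched.

We claim that $(B_\beta,B_{s\beta})$ is matched for
$\beta\in\Delta^+_\af\setminus\{\alpha\}$. Suppose that $x\xrightarrow{\beta}y$. We have
$sy=s_{s\beta}\,sx$ and $(sx)^{-1}s\beta=x^{-1}\beta\succ0$, so $\sell(sy)>\sell(sx)$ by
Lemma~\ref{L:basic}(1). If $x$ were an ascent and $y$ a descent, then
$\sell(sy)=\sell(sx)-1$, which is impossible. Hence the lower left block of $B_\beta$
vanishes, and likewise that of $B_{s\beta}$. If $x$ and $y=s_\beta x$ are both ascents or
both descents, then $\sell(sy)-\sell(sx)=\sell(y)-\sell(x)$. In this case
$x\xrightarrow{\beta}y$ is equivalent to $sx\xrightarrow{s\beta}sy$. This proves the
claim, and therefore $(C_{\beta,k},C_{s\beta,k})$ is matched too.

\emph{Step 2: reflecting a path.} Let $b$ be $a+\lambda$ or $sa+\lambda$, and suppose that
$0<\pair{b}{\alpha^\vee}<1$. Join $a$ to $b$ by a polygonal path in
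$U\cap\{0<\alpha^\vee<1\}$. We may assume that it crosses the hyperplanes $H_{\beta,k}$,
for $\beta$ in the finite set $(\Sigma\cup s\Sigma)\setminus\{\pm\alpha\}$, transversally
and one at a time. Its image under $s$ crosses $H_{s\beta,k}$ exactly when the path
crosses $H_{\beta,k}$, and with the same sign. Neither path meets any $H_{\alpha,k}$.
Since $C_{\beta,k}=0$ for $\beta\notin\Sigma$, we may include all of these crossings when
computing $T(b,a)$ and $T(sb,sa)$. By Step 1, the pair
\[
M=X^\lambda\,T(b,a),\qquad M'=X^{s\lambda}\,T(sb,sa)
\]
is matched. We write it as in \eqref{E:matched}.

\emph{Step 3: the case $\pair{\lambda}{\alpha^\vee}=0$.} Take $b=a+\lambda$, so that
$M=E^\lambda$. By \eqref{E:transl} and \eqref{E:si},
\[
M'(1+B)=X^\lambda\,T(sa+\lambda,a)=(1+B)M.
\]
The lower right blocks give $m_1=m+m_2$. This says that $DM=MD$, as required.

\emph{Step 4: the case $\pair{\lambda}{\alpha^\vee}=1$.} Take $b=sa+\lambda$, so that
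$sb=a+s\lambda$. By \eqref{E:transl} and \eqref{E:si},
\begin{equation}\label{E:one}
E^\lambda=(1-B)\,X^\lambda\,T(sa+\lambda,a)=(1-B)M,\qquad E^{s\lambda}=M'(1+B).
\end{equation}
Now $D(1-B)$ and $(1+B)(D-1)$ both equal
$N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and $NM=M'N$ by
\eqref{E:matched}. Hence $DE^\lambda=E^{s\lambda}(D-1)$. This is the required relation,
because $\partial_i\be^\lambda=-\be^{s\lambda}$.
\end{proof}

\subsection{Comparison with equivariant scalars.}

\begin{lem}\label{L:base}
For $j\in I$ and $\xi\in Q^\vee$, we have
$\Phi E^{\vpi_j}(t_\xi,0)=\be^{\vpi_j}[t_\xi,0]$.
\end{lem}

\begin{proof}
Both $a$ and $s_ja+\vpi_j$ lie in the convex set
$\{\nu\in U\mid0<\pair{\nu}{\alpha_k^\vee}<1\text{ for all }k\in I\}$. So they are joined
by a gallery that crosses no wall with root $\alpha_k$, $k\in I$. By
Lemma~\ref{L:basic}(2), these roots are the only labels of edges starting at $t_\xi$.
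Hence $T(s_ja+\vpi_j,a)$ fixes $(t_\xi,0)$. Now \eqref{E:one}, with $i=j$, gives
\[
E^{\vpi_j}(t_\xi,0)=(t_\xi,t_\xi^{-1}\vpi_j)-(s_jt_\xi,t_\xi^{-1}\vpi_j),
\]
and we conclude by \eqref{E:div2}.
\end{proof}

\begin{thm}\label{T:op}
For all $f\in R$ and $v\in\BV$, we have $f\cdot\Phi(v)=\Phi(E(f)v)$.
\end{thm}

\begin{proof}
Put $\Theta_f=f\Phi-\Phi E(f)$, which is additive in $f$, and write $\Theta_\lambda$ for
$\Theta_{\be^\lambda}$. These maps commute with the $L^\nu$. By the multiplicativity of
$E$, and by (K3) and Proposition~\ref{P:Bern},
\begin{align}
\Theta_{\lambda+\mu}&=\be^\mu\Theta_\lambda+\Theta_\mu E^\lambda,\label{E:cocycle}\\
D_i\Theta_f&=\Theta_{s_if}D_i+\Theta_{\partial_if}.\label{E:DTheta}
\end{align}
Also, by the definition of $E^\lambda$,
\begin{equation}\label{E:lead}
E^\lambda(x,0)\in(x,x^{-1}\lambda)+\sum_{\sell(y)>\sell(x),\ \mu\in P^0}\BZ\,(y,\mu).
\end{equation}
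By Lemma~\ref{L:filt}, it suffices to prove the following for every $d\ge1$:
\begin{equation}\label{E:ind}
\Theta_\lambda(x,0)\in F^{\sell(x)+d}\qquad
\text{for all }\lambda\in P^0\text{ and }x\in W_\af.
\end{equation}
For $d=1$ this follows from \eqref{E:lead} and Lemma~\ref{L:filt}. Assume \eqref{E:ind}
for some $d$. Call $x$ \emph{good} if $\Theta_\lambda(x,0)\in F^{\sell(x)+d+1}$ for all
$\lambda\in P^0$. We must show that every $x$ is good.

By \eqref{E:cocycle}, \eqref{E:lead}, and \eqref{E:ind},
\[
\Theta_{\lambda+\mu}(x,0)\equiv
\be^\mu\,\Theta_\lambda(x,0)+L^{x^{-1}\lambda}\,\Theta_\mu(x,0)
\pmod{F^{\sell(x)+d+1}}.
\]
Both $\be^\mu$ and $L^{x^{-1}\lambda}$ are automorphisms preserving the filtration. Hence
the weights $\lambda$ with $\Theta_\lambda(x,0)\in F^{\sell(x)+d+1}$ form a subgroup of
$P^0$. It contains $\delta$. If $x$ is a translation, it also contains all $\vpi_j$, by
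Lemma~\ref{L:base}. Thus translations are good.

Suppose that $x$ is good and $\sell(s_ix)=\sell(x)-1$. By \eqref{E:DTheta},
\[
\Theta_{s_i\lambda}(s_ix,0)=D_i\Theta_\lambda(x,0)-\Theta_{\partial_i\be^\lambda}(x,0)
\in F^{\sell(x)+d}=F^{\sell(s_ix)+d+1}.
\]
So $s_ix$ is good. By Lemma~\ref{L:basic}(3), every element of $W_\af$ is good.
\end{proof}

\subsection{Inverse Chevalley formula.}
Let $\Gamma=(\beta_t,k_t,\epsilon_t)_{1\le t\le m}$ be a gallery. A subset
$J=\{t_1<\dots<t_s\}$ of $\{1,\dots,m\}$ is \emph{$x$-admissible} if there is a chain
$x=x_0\xrightarrow{\beta_{t_1}}\cdots\xrightarrow{\beta_{t_s}}x_s$. In that case we set
$\ed(J)=x_s$ and
\[
g_J=x^{-1}\,\hr_{\beta_{t_1},k_{t_1}}\cdots\hr_{\beta_{t_s},k_{t_s}}.
\]
This is an affine map with linear part $x_s^{-1}$.

\begin{thm}\label{T:main}
Let $G$ be of arbitrary type, $\lambda\in P$, and $x\in W_\af$. For any gallery $\Gamma$
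from $A$ to $A+\lambda$,
\begin{equation}\label{E:main}
\be^\lambda\cdot[\CO_{\bQG(x)}]=\sum_{J\ x\text{-admissible}}
\Bigl(\prod_{t\in J}(-\epsilon_t)\Bigr)\,[\ed(J),g_J(\lambda)].
\end{equation}
\end{thm}

\begin{proof}
By Theorem~\ref{T:op}, the left-hand side is $\Phi X^\lambda T_\Gamma(x,0)$. Expand
$T_\Gamma$, and move $X^\lambda$ to the right in each term by the last identity in
\eqref{E:C}.
\end{proof}

\begin{thm}\label{T:lex}
Formula \eqref{E:ithm1} holds for all $G$, $\lambda\in P$, and $x\in W_\af$.
\end{thm}

\begin{proof}
Let $b=\sum_{i\in I_\af}\ve_i\Lambda_i\in A$, where
$1\gg\ve_0\gg\dots\gg\ve_n>0$. The segment $b+\sigma\lambda$, $0\le\sigma\le1$, meets
exactly the walls $H_{\beta,k}$ with $(\beta,k)\in\CH_\lambda$. It does so at time
$(k-\sum_i\ve_ic_i)/\pair{\lambda}{\beta^\vee}$, and the sign of the crossing is that of
$\pair{\lambda}{\beta^\vee}$. The vectors \eqref{E:lex} are distinct, since distinct
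positive real coroots are not proportional. So the segment defines a gallery, whose walls
appear in the order of $\CH_\lambda$ and whose $x$-admissible subsets are the elements of
$\CC(\lambda,x)$.

It remains to compare the weights. For $\bc\in\CC(\lambda,x)$, let
$g_j=x^{-1}\hr_{\beta_1,k_1}\cdots\hr_{\beta_j,k_j}$. Since $\hr_{\beta_j,k_j}$ fixes
$\sigma_j\lambda$, we have
\[
g_j(\sigma_{j+1}\lambda)=g_{j-1}(\sigma_j\lambda)+(\sigma_{j+1}-\sigma_j)x_j^{-1}\lambda
\qquad(1\le j\le s).
\]
As $g_0(\sigma_1\lambda)=\sigma_1x_0^{-1}\lambda$, this gives $g_s(\lambda)=\wt(\bc)$.
\end{proof}

\begin{cor}
In every type, the $\BZ[q^{\pm1}]$-span of the classes $[\CO_{\bQG(x)}(\mu)]$ equals $K$;
in particular, it is stable under the nil-DAHA. Only weights $\mu$ with $-\lng\mu$ in the
convex hull of $W\lambda$ are needed in \eqref{E:inv}.
\end{cor}

\begin{proof}
Apply the twists $L^\nu$ to \eqref{E:ithm1}, and note that
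$\sigma_0\le\sigma_1\le\dots\le\sigma_{s+1}$.
\end{proof}

\begin{rem}
By Lemma~\ref{L:basic}(2), the chains above are lifts of directed paths in $\QBG(W)$. If
$x\in W_\af^{\ge0}=\{wt_\xi\mid w\in W,\ \xi\in Q^{\vee,+}\}$, where $Q^{\vee,+}$ is the
nonnegative span of the simple coroots, then they stay in $W_\af^{\ge0}$. In that case
\eqref{E:main} is an identity in $K_{H\times\BC^*}(\bQG)$.
\end{rem}

\section{Applications.}

\subsection{The simply-laced case.}
In this subsection $G$ is simply-laced, and we identify roots with coroots. We first
recall the formula of \cite{LNOS}.

Let $A_\circ=\{\nu\in\Fh_\BR^*\mid0<(\nu,\gamma)<1\text{ for all }\gamma\in\Delta^+\}$.
Fix $\lambda\in P$ and an alcove path, not necessarily reduced, from $A_\circ$ to
$A_\circ+\lambda$. Its $t$-th step, $1\le t\le m$, crosses a hyperplane
$(\nu,\gamma_t)=l_t$ in the direction of $\gamma_t\in\Delta$. Put
$l_t'=(\lambda,\gamma_t)-l_t$.

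A \emph{decorated quantum walk} $(\bw,\bb)$ from $w\in W$ consists of the following data.
First, $\bw=(w_0=w,w_1,\dots,w_m)$, where each step either is stationary
($w_t=w_{t-1}$) or is an edge $w_{t-1}\to w_t=s_{\gamma_t}w_{t-1}$ of $\QBG(W)$. Second,
$\bb$ is a set of stationary steps $t$, called \emph{decorated}, for which
$-w_t^{-1}\gamma_t$ is a simple root. We associate to it:
\begin{itemize}
\item $\xi_t$, the sum of $|w_u^{-1}\gamma_u|$ over the quantum and the decorated steps
$u\le t$;
\item $\omega_t=w^{-1}\hr_{\gamma_{u_1},l_{u_1}}\cdots\hr_{\gamma_{u_p},l_{u_p}}(\lambda)$,
where $u_1<\dots<u_p$ are the nonstationary steps $u\le t$;
\item the sign $(-1)^{(\bw,\bb)}$, with one factor $-1$ for each Bruhat step with
$\gamma_t$ positive, each quantum step with $\gamma_t$ negative, and each decorated step;
\item the degree $\deg(\bw,\bb)=\frac12(\xi_m,\xi_m)+\deg'(\bw,\bb)$, where
\[
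\deg'(\bw,\bb)=\sum_{t=1}^m(\omega_t-\omega_{t-1},\xi_t)
-\sum_{t\text{ quantum}}\sgn(\gamma_t)l_t'-\sum_{t\text{ decorated}}l_t'.
\]
\end{itemize}

\begin{thm}\label{T:ADE}
For every simply-laced $G$, including type $E_8$, and every $w\in W$,
\[
\be^\lambda\cdot[\CO_{\bQG(w)}]=\sum_{(\bw,\bb)}(-1)^{(\bw,\bb)}q^{\deg(\bw,\bb)}\,
[\CO_{\bQG(w_mt_{\xi_m})}(-\lng(\omega_m+\xi_m))].
\]
\end{thm}

\begin{proof}
Realize the alcove path by a generic polygonal path from $p\in A_\circ$ to $p+\lambda$,
and add $(1-\ve)\Lambda_0$ to it, with $\ve>0$ small. Since $r=1$, the result is a path in
$U$ from $A$ to $A+\lambda$. At this level, for $\gamma\in\Delta^+$, the walls
$H_{\gamma,k}$ and $H_{\delta-\gamma,1-k}$ are given by $(\nu,\gamma)=k$ and
$(\nu,\gamma)=k-\ve$. So, with $\gamma=|\gamma_t|$ and $k=\sgn(\gamma_t)l_t$, step $t$
becomes two consecutive crossings:
\begin{align*}
&(\delta-\gamma,\,1-k,\,-1),\ (\gamma,\,k,\,+1)&&\text{if }\gamma_t\text{ is positive},\\
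&(\gamma,\,k,\,-1),\ (\delta-\gamma,\,1-k,\,+1)&&\text{if }\gamma_t\text{ is negative}.
\end{align*}
We apply Theorem~\ref{T:main} to this gallery, with $x=w$.

By Lemma~\ref{L:basic}(2), an admissible subset that uses only the wall with root
$\gamma$ (resp.\ $\delta-\gamma$) makes a Bruhat (resp.\ quantum) step. Using both walls
means traversing a $2$-cycle of $\QBG(W)$. Such a cycle exists exactly when
$|w_{t-1}^{-1}\gamma|$ is simple. It must begin with the quantum edge if $\gamma_t$ is
positive, and with the Bruhat edge if $\gamma_t$ is negative. In both cases the condition
is that $-w_{t-1}^{-1}\gamma_t$ be simple. Thus admissible subsets $J$ correspond
bijectively to decorated quantum walks. The signs agree, and after step $t$ the chain has
reached $x_t=w_tt_{\xi_t}$.

It remains to compute $g_J(\lambda)$. For $\nu\in\Fh^*_\BR$, put $h(\nu)=(\nu,\gamma)-k$.
Then
\begin{align*}
\hr_{\gamma,k}(\nu+\Lambda_0)&=\nu+\Lambda_0-h(\nu)\gamma,\\
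\hr_{\delta-\gamma,1-k}(\nu+\Lambda_0)&=\nu+\Lambda_0+h(\nu)(\delta-\gamma).
\end{align*}
These agree modulo $\delta$. Let $g_t$ be the part of the product $g_J$ that comes from
$w^{-1}$ and the steps $1,\dots,t$. Then
$g_t(\lambda+\Lambda_0)=\omega_t+\Lambda_0+d_t\delta$ for some $d_t$, with $d_0=0$. Put
$h=h(\lambda)=\sgn(\gamma_t)l_t'$. The last two formulas give
\[
g_t(\lambda+\Lambda_0)-g_{t-1}(\lambda+\Lambda_0)=x_{t-1}^{-1}u,\qquad
u=\begin{cases}
-h\gamma&\text{for a Bruhat step},\\
h(\delta-\gamma)&\text{for a quantum step},\\
-l_t'\delta&\text{for a decorated step},\\
0&\text{otherwise}.
\end{cases}
\]
Hence $d_t-d_{t-1}$ equals $(\omega_t-\omega_{t-1},\xi_t)$ for a Bruhat step, and $-l_t'$
for a decorated step. For a quantum step,
$\omega_t-\omega_{t-1}=h(\xi_t-\xi_{t-1})$ and $\xi_t-\xi_{t-1}$ is a root, so
\[
d_t-d_{t-1}=(\omega_t-\omega_{t-1},\xi_{t-1})+h=(\omega_t-\omega_{t-1},\xi_t)-h.
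\]
Therefore $d_m=\deg'(\bw,\bb)$. Finally,
$x_m^{-1}\Lambda_0=\Lambda_0-\xi_m-\frac12(\xi_m,\xi_m)\delta$ by \cite[\S6.5]{Kac}, so
\[
g_J(\lambda)=g_m(\lambda+\Lambda_0)-x_m^{-1}\Lambda_0
=\omega_m+\xi_m+\deg(\bw,\bb)\,\delta.\qedhere
\]
\end{proof}

\subsection{Symmetrization.}
From now on $G$ is again of arbitrary type. Let $\CC^\circ(\lambda)$ be the set of
$\bc\in\CC(\lambda,e)$ for which $\ed(\bc)$ is a translation $t_{\xi(\bc)}$. These
correspond to closed paths at $e$ in $\QBG(W)$, and $\xi(\bc)\in Q^{\vee,+}$.

\begin{prop}\label{P:sym}
For $f=\sum_\lambda f_\lambda\be^\lambda\in\BZ[P]^W$,
\begin{equation}\label{E:sym}
f\cdot[\CO_{\bQG}]=\sum_{\lambda\in P}f_\lambda\sum_{\bc\in\CC^\circ(\lambda)}
(-1)^{\bc}\,[t_{\xi(\bc)},\wt(\bc)].
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{P:Bern}, $E(f)$ commutes with $D_i$ for $i\in I$. So $E(f)(e,0)$ is
fixed by these $D_i$. It therefore involves only basis vectors $(x,\mu)$ with
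$\sell(s_ix)>\sell(x)$ for all $i\in I$, that is, with $x$ a translation. Thus all other
terms cancel when \eqref{E:ithm1} is summed over $\lambda$.
\end{proof}

In terms of the Heisenberg action (K2), the right-hand side of \eqref{E:sym} is an
explicit $q$-Toda operator applied to $[\CO_{\bQG}]$. Compare \cite{Orr,KNOS} in
simply-laced type, and \cite{Kat2} for a nonexplicit construction in general. We record
its specialization at $q=1$ as
\begin{equation}\label{E:T}
\CT_f=\sum_{\lambda\in P}f_\lambda\sum_{\bc\in\CC^\circ(\lambda)}
(-1)^{\bc}\,Q^{\xi(\bc)}z^{\overline{\wt(\bc)}},
\end{equation}
where $z^\mu z^\nu=z^{\mu+\nu}$ and $Q^\xi=\prod_iQ_i^{\pair{\vpi_i}{\xi}}$.

\subsection{A presentation of $QK_H(G/B)$.}
Write $\BZ[P]\bra{Q}=\BZ[P]\bra{Q_1,\dots,Q_n}$. The ring $QK_H(G/B)$ is the module
$K_H(G/B)\otimes_{\BZ[P]}\BZ[P]\bra{Q}$ with the quantum product $\star$. Let
$\CO_{G/B}(\mu)=G\times^B\BC_{-\mu}$. The class $[\CO_{G/B}(-\vpi_i)]$ is a unit modulo
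the $Q_j$, hence a unit. Following \cite{BHIKY}, put
\[
\CL(\mu)=\prod_{i\in I}[\CO_{G/B}(-\vpi_i)]^{-\pair{\mu}{\alpha_i^\vee}}
\qquad\text{(quantum product)}.
\]

We use Kato's isomorphism \cite{Kat1} in the form stated in \cite[\S2.3]{BHIKY}. Let
$K_H(\bQG)$ be the module of formal $\BZ[P]$-linear combinations of the
$[\CO_{\bQG(x)}]$, $x\in W_\af^{\ge0}$, and let $[\CO^w]$ denote the opposite Schubert
classes of $G/B$. Then there is an additive isomorphism $\Psi:K_H(\bQG)\to QK_H(G/B)$ with
\[
\Psi(\be^{-\lambda}[\CO_{\bQG(wt_\xi)}])=\be^\lambda Q^\xi[\CO^w],\qquad
\Psi(\CO(\lng\vpi_i)\otimes u)=[\CO_{G/B}(-\vpi_i)]\star\Psi(u).
\]
Let $f\mapsto f^*$ be the involution $\be^\lambda\mapsto\be^{-\lambda}$ of $\BZ[P]$, and
let $\chi_i$ be the character of the irreducible $G$-module of highest weight $\vpi_i$.

\begin{thm}\label{T:pres}
The assignment $z^\mu\mapsto\CL(\mu)$ induces an isomorphism of
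$\BZ[P]\bra{Q}$-algebras
\[
\mathcal S:=\BZ[P][z^\mu\mid\mu\in P]\bra{Q}\big/(\CT_{\chi_i}-\chi_i^*\mid i\in I)
\ \xrightarrow{\ \sim\ }\ QK_H(G/B).
\]
\end{thm}

\begin{proof}
Apply $L^{-\nu}$ to \eqref{E:sym}, with $\nu$ sufficiently dominant. By
\cite[Theorem~1]{NOS}, every term becomes a finite $R$-linear combination of classes
$[\CO_{\bQG(x)}]$ with $x\in W_\af^{\ge0}$. We may therefore set $q=1$ and apply $\Psi$.
After canceling the unit $\CL(-\nu)$, we find that $z^\mu\mapsto\CL(\mu)$ sends $\CT_f$
to $f^*$. So the homomorphism is well defined.

We finish with a Nakayama argument, as in \cite{MNS}. The only
$\bc\in\CC^\circ(\lambda)$ with $\xi(\bc)=0$ is the empty sequence, so
$\CT_f\equiv\sum_\lambda f_\lambda z^\lambda$ modulo the $Q_j$. Thus, modulo the $Q_j$,
our homomorphism is the classical Borel isomorphism
$\BZ[P]\otimes_{\BZ[P]^W}\BZ[P]\cong K_H(G/B)$ of \cite{Mc}. The ring $\mathcal S$ is a
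quotient of a $Q$-adically complete Noetherian ring, so it is $Q$-adically complete.
Hence any lifts to $\mathcal S$ of a $\BZ[P]$-basis of $K_H(G/B)$ generate $\mathcal S$
over $\BZ[P]\bra{Q}$. Their images form a $\BZ[P]\bra{Q}$-basis of $QK_H(G/B)$, and so
the homomorphism is bijective.
\end{proof}

\appendix

\section{Examples.}

\subsection{Type $A_1$.}
Let $\lambda=\vpi_1$. Then $\CH_\lambda=\{(\alpha_0,0)<(\alpha_1,1)\}$. Starting at $s_1$,
we have the chain
$s_1\xrightarrow{\alpha_0}t_{\alpha_1^\vee}\xrightarrow{\alpha_1}s_1t_{\alpha_1^\vee}$
and its initial segments. Formula \eqref{E:ithm1} reads
\[
\be^{\vpi_1}[\CO_{\bQG(s_1)}]=[\CO_{\bQG(s_1)}(-\vpi_1)]
+q[\CO_{\bQG(t_{\alpha_1^\vee})}(\vpi_1)]
-q[\CO_{\bQG(s_1t_{\alpha_1^\vee})}(\vpi_1)].
\]
This agrees with the computation by exact sequences in \cite[\S2]{Orr}.

\subsection{Type $C_2$.}
Let $\alpha_1=\ve_1-\ve_2$ and $\alpha_2=2\ve_2$, and write $z_i=z^{\ve_i}$. For
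$\lambda=-\ve_2$, the ordered set $\CH_\lambda$ is
\[
(2\ve_2,0),\ (\ve_1+\ve_2,0),\ (\delta-\alpha_1,0),\
(\delta-\ve_1-\ve_2,1),\ (\delta-2\ve_2,1),\ (\alpha_1,1).
\]
The set $\CC^\circ(\lambda)$ consists of the subsequences in positions $\varnothing$,
$\{1,5\}$, and $\{1,2,4,5\}$. They contribute $z_2^{-1}-Q_2z_2+Q_1Q_2z_1$ to
$\CT_{\chi_1}$. In the same way, the weights $\ve_1$, $\ve_2$, and $-\ve_1$ contribute
$z_1$, $z_2-Q_1z_1$, and $z_1^{-1}-Q_1z_2^{-1}-Q_1Q_2z_1$. The total is
\[
\CT_{\chi_1}=(1-Q_1)z_1+(1-Q_2)z_2+(1-Q_1)z_2^{-1}+z_1^{-1},
\]
which gives the relation found in \cite{KN,BHIKY}.

\section{Proof of Proposition~\ref{P:YB}.}\label{A:YB}

\subsection{Reduction to rank two.}
The set $U$ is convex and the walls are locally finite. By the usual general position
argument (cf.\ \cite[Lemma~9.3]{LP}), two galleries with the same ends are related by
moves of two kinds. The first inserts or deletes a crossing followed by its reverse. It
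does not change $T_\Gamma$, since $C_{\beta,k}^2=0$. The second passes around a face of
codimension two on the other side. So we must show that a loop around such a face has
operator $1$.

The face spans an affine subspace $Z=H_{\beta,k}\cap H_{\beta',k'}$ that meets $U$, where
$\beta\ne\beta'$ lie in $\Sigma$. By \eqref{E:sum}, $\{\beta,\beta'\}$ is not of the form
$\{\gamma,\delta-\gamma\}$. Hence the plane $\BR\beta^\vee+\BR\beta'^\vee$ projects
injectively to $\Fh_\BR$.

Let $\Delta'$ be the set of $\eta\in\Delta_\af$ such that $\eta^\vee$ takes a constant
integer value $k_\eta$ on $Z$. Its coroots lie in the plane above, so $\Delta'$ is finite.
It is also stable under its own reflections. Thus $\Delta'$ is a finite root system of
rank two, with positive system $\Delta'^+=\Delta'\cap\Delta_\af^+$ and dihedral Weyl
group $W'\subset W_\af$.

List $\Delta'^+=\{\eta_1,\dots,\eta_p\}$ in angular order, and put
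$C_j=C_{\eta_j,k_{\eta_j}}$. The walls containing $Z$ are the $H_{\eta_j,k_{\eta_j}}$
with $\eta_j\in\Sigma$, and $C_j=0$ for the remaining $j$. Consider the two half-loops
from the sector where all $\eta_j^\vee<k_{\eta_j}$ to the sector where all
$\eta_j^\vee>k_{\eta_j}$. They cross these hyperplanes in opposite orders, always with
sign $+1$. It therefore suffices to prove
\begin{equation}\label{E:YB}
(1-C_p)\cdots(1-C_1)=(1-C_1)\cdots(1-C_p).
\end{equation}

\subsection{Proof of \eqref{E:YB}.}
Apply both sides to $(x,\mu)$. The nonzero terms on the left (resp.\ right) correspond to
chains
\[
x\xrightarrow{\eta_{j_1}}\cdots\xrightarrow{\eta_{j_s}}y
\]
with $j_1<\dots<j_s$ (resp.\ $j_1>\dots>j_s$). Choose $\nu\in\Fh^*_{\af,\BR}$ whose image
lies in $Z$. All the reflections $\hr_j=\hr_{\eta_j,k_{\eta_j}}$ fix $\nu$, so
$\hr_{j_1}\cdots\hr_{j_s}(0)=\nu-xy^{-1}\nu$. By \eqref{E:C}, the chain contributes
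\[
(-1)^{\sell(y)-\sell(x)}\,(y,\ \mu+x^{-1}\nu-y^{-1}\nu),
\]
which depends only on $y$. It remains to show that, for each $y\in W'x$, there are as
many increasing chains from $x$ to $y$ as decreasing ones.

The set $\{\eta\in\Delta'\mid x^{-1}\eta\succ0\}$ is a positive system of $\Delta'$.
Hence there is an element $x'\in W'x$ for which the corresponding set is $\Delta'^+$. Let
$\ell'$ and $<'$ be the length function and Bruhat order of $W'$. For $u\in W'$ and
$\eta\in\Delta'^+$, Lemma~\ref{L:basic}(1) gives
\[
\sell(s_\eta ux')>\sell(ux')\iff u^{-1}\eta\in\Delta'^+\iff u<'s_\eta u.
\]
In particular, $u\mapsto\sell(ux')$ is strictly increasing on $(W',<')$. Therefore an edge
$ux'\xrightarrow{\eta}s_\eta ux'$ can only come from a cover $u<'s_\eta u$.

Write $x=ux'$ and $y=vx'$. If there is any chain from $x$ to $y$ with labels in
$\Delta'^+$, then
\begin{equation}\label{E:len}
u\le'v\qquad\text{and}\qquad\sell(y)-\sell(x)=\ell'(v)-\ell'(u).
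\end{equation}
So if \eqref{E:len} fails, both counts are zero. If it holds, then along any maximal chain
of the interval $[u,v]\subset W'$, the value of $\sell$ must rise by exactly $1$ at each
step. The chains from $x$ to $y$ with labels in $\Delta'^+$ are then precisely the maximal
chains of $[u,v]$.

The angular order and its reverse are reflection orders for $W'$. For any reflection
order, a Bruhat interval has exactly one maximal chain with increasing labels
\cite[Proposition~4.3]{Dy}. So both counts equal one. This proves \eqref{E:YB}, and with
it Proposition~\ref{P:YB}.\qed

\end{document}
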